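\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\D}{\mathbf{D}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\un}{\mathbf{1}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Direct images and descendability in topological weaves}
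\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Khan's criterion for descendability in a topological weave, and of $h$-descent for \'etale motivic spectra. It uses neither rigidity nor topological invariance. It also shows that the hypothesis on radicial covers in the criterion is redundant, and that $h$-descent holds on all algebraic spaces, with no bound on cohomological dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\'Etale cohomology with torsion coefficients can be computed from the \v{C}ech nerve of any proper surjection \cite[Exp.~V\textsuperscript{bis}]{SGA4}. Combined with \'etale descent, this gives descent for the $h$-topology. Khan \cite{Kh} recently proved the analogous property for categories of motivic sheaves, working with the six-functor formalisms called topological weaves. In this note we reach his main results by a shorter route. Our three theorems are lettered to match his.

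\begin{thmX}\label{A}
The plus part $\SH_{\Q,+}$ of rational motivic spectra is an $h$-sheaf on the category of algebraic spaces.
\end{thmX}

Next let $\SH_\et$ be the weave of motivic spectra with \'etale hyperdescent. Following Mathew \cite{Ma}, a morphism $f:Y\to X$ is \emph{descendable} in a weave $\D$ if the thick tensor ideal of $\D(X)$ generated by $f_*\un_Y$ contains $\un_X$. A \emph{real point} of $X$ is a morphism $\Spec(k)\to X$ with $k$ a formally real field.

\begin{thmX}\label{B}
Let $\D$ be $\SH_\et$, or any topological weave satisfying \'etale hyperdescent.
\begin{enumerate}
\item Let $X$ be a qcqs algebraic space. If $X$ has no real point, or if $\D$ is $\Z[1/2]$-linear, then all finitely presented surjections onto $X$ are descendable.
\item Both $\D^*$ and $\D^!$ satisfy $h$-descent on all algebraic spaces.
\end{enumerate}
\end{thmX}

In \cite[Thm.~B, Thm.~4.1, Cor.~4.2]{Kh}, the base is noetherian and finite-dimensional, and the cohomological dimensions of its residue fields are bounded (virtually bounded, if $2$ is inverted). Formally real fields have infinite cohomological dimension, so those statements are special cases.\footnote{\'Etale motives with coefficients in a ring $\Lambda$ enter here as they do in \cite{Kh}, namely as a topological weave, and we take that structure as given. It exists over every base for Ayoub's model without transfers. For the model with transfers the localization axiom is a separate question, settled in \cite{CD16} for torsion $\Lambda$, and we add nothing to it. If a weave is defined only on noetherian finite-dimensional spaces, our proofs apply within that category.} Aoki \cite[\S8.5]{Ao} proves the closely related statement that \'etale $2$-motives satisfy $h$-descent. We do not use his result, and claim no priority over it for the removal of the finiteness hypotheses.

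Both theorems rest on a criterion, in which condition (i) is added to the two conditions of \cite[Thm.~C]{Kh}.

\begin{thmX}\label{C}
For a topological weave, the following are equivalent.
\begin{enumerate}
\item Finite \'etale surjections of affine schemes are descendable.
\item Finite \'etale surjections and finite radicial surjections of qcqs algebraic spaces are descendable.
\item Finitely presented surjections of qcqs algebraic spaces are descendable.
\end{enumerate}
The last two are equivalent in any weave with the localization property.
\end{thmX}

There are three simplifications. First, we follow the thick subcategory generated by \emph{all} direct images $f_*G$. Its behaviour under composition and stratification is immediate, so no indices of descendability are needed.

Second, in characteristic $p$ the cover $t^p=a$ is the fibre at $s=0$ of the cover $t^p-st=a$, which is \'etale for $s\ne0$. Specializing deduces the radicial case from the \'etale case. This replaces topological invariance \cite{EK}, the invertibility of $p$ in $\SH_\et(\mathbf{F}_p)$ \cite[Thm.~A.1]{Ba}, and conservativity of stalks.

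Third, a finite \'etale cover is defined over a scheme of finite type over $\Z$, where it is descendable by a connectivity estimate on the small \'etale site. For $\SH_\et$ this replaces the reduction to torsors, the arithmetic fracture square, the computations with quadratic forms, and Bachmann's rigidity theorem.

Several ideas are borrowed. The plan of stratifying until only \'etale and radicial covers remain is Khan's. Degenerating an \'etale cover to an inseparable one goes back to Ayoub's proof of semi-separatedness \cite[\S1]{Ay}. That finite cohomological dimension forces nilpotence is a principle of Tate and Thomason, developed in \cite[\S4]{CM} and \cite[\S6]{Cl}. Section~\ref{sec:descent} is the standard passage to descent, as in \cite[Prop.~3.22]{Ma} and \cite[\S2]{Kh}, and the transfer in Section~\ref{sec:Q} is also used in \cite{Kh}. No result of \cite{Kh} is assumed. We do not treat its bounds on indices, or its results on arc-descent and stacks.

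\section{Descendability}

\subsection{Definitions}

Let $\D$ be a presentable weave on algebraic spaces \cite{Weaves}. In particular, the functors $f^*$ form a presheaf $\D^*$ of presentably symmetric monoidal stable $\infty$-categories, and have right adjoints $f_*$. The functors $f^!$, for $f$ locally of finite type, form a presheaf $\D^!$. We use the following properties.
\begin{itemize}[leftmargin=3.5em]
\item[(Pr)] For $f$ proper, $f_*$ is left adjoint to $f^!$, commutes with base change, and satisfies the projection formula.
\item[(Et)] The presheaves $\D^*$ and $\D^!$ agree on \'etale morphisms. For $f$ \'etale, the left adjoint $f_!$ of $f^*$ commutes with base change and satisfies the projection formula. It is $f_*$ if $f$ is finite \'etale.
\end{itemize}
A \emph{topological} weave also satisfies Nisnevich descent, localization and homotopy invariance. The last two give:
\begin{itemize}[leftmargin=3.5em]
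\item[(Loc)] We have $\D(\varnothing)=0$. For a closed immersion $i$ with quasi-compact open complement $j$, there are exact triangles
\[ j_!j^*\to\id\to i_*i^*,\qquad i_*i^!\to\id\to j_*j^*. \]
\item[(Htp)] For the projection $q:\A^1_S\to S$, the unit $\un_S\to q_*\un$ is invertible.
\end{itemize}

\begin{defn}
For $f:Y\to X$, let $\gen f\subseteq\D(X)$ be the smallest thick subcategory containing $f_*G$ for every $G\in\D(Y)$. We call $f$ \emph{generating} if $\gen f=\D(X)$.
\end{defn}

\begin{lem}\label{formal}
Let $f:Y\to X$ be a morphism.
\begin{enumerate}
\item If $f$ is generating, it is descendable. If $f$ is proper, then $\gen f$ is a tensor ideal, both properties are equivalent to $\un_X\in\gen f$, and they are stable under base change.
\item If $f$ and $g$ are generating, so is $fg$. If $fg$ is generating, so is $f$.
\item Assume \textup{(Loc)}. If the base changes of $f$ to a closed subspace $Z$ and to its quasi-compact open complement $U$ are generating, so is $f$.
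\end{enumerate}
\end{lem}

\begin{proof}
(i) Each $f_*G$ is a module over $f_*\un$, hence a retract of $f_*\un\otimes f_*G$. So $\gen f$ lies in the thick ideal generated by $f_*\un$. For $f$ proper, the projection formula shows that $\gen f$ is an ideal, so the two coincide. Moreover $u^*\gen f\subseteq\gen{f'}$ for the base change $f'$ along any morphism $u$.

(ii) We have $f_*\gen g\subseteq\gen{fg}\subseteq\gen f$.

(iii) The same inclusions give $i_*\D(Z)=i_*\gen{f_Z}\subseteq\gen{if_Z}\subseteq\gen f$, and likewise $j_*\D(U)\subseteq\gen f$. Apply the second triangle of (Loc).
\end{proof}

\subsection{Radicial covers}

Call a morphism onto an affine scheme $S=\Spec(A)$ an \emph{elementary cover} if it is a finite \'etale surjection, or is of the form
\begin{equation}\label{root}
e:\Spec\bigl(A[t]/(t^p-a)\bigr)\to S,
\end{equation}
where $a\in A$ and $p$ is a prime that vanishes in $A$.

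\begin{lem}\label{degenerate}
Let $\D$ be a topological weave. If finite \'etale surjections onto $\mathbf{G}_{m,S}$ are descendable, then so is the cover \eqref{root}.
\end{lem}

\begin{proof}
Let $i:S\to\A^1_S$ be the zero section and $j:\mathbf{G}_{m,S}\to\A^1_S$ its complement. Consider the finite free cover
\[ \pi:\Spec\bigl(A[s,t]/(t^p-st-a)\bigr)\to\Spec(A[s])=\A^1_S. \]
Its base change along $i$ is $e$. Its base change $\pi^\circ$ along $j$ is \'etale, since the $t$-derivative of the equation is $-s$. By hypothesis $\un\in\gen{\pi^\circ}$. We have $j_*\gen{\pi^\circ}\subseteq\gen\pi$, and $i^*\gen\pi\subseteq\gen e$ by (Pr). Hence $i^*j_*\un\in\gen e$.

It remains to see that $\un_S$ is a retract of $i^*j_*\un$. Apply $q_*$ to the triangles
\[ j_!\un\to\un\to i_*\un,\qquad j_!\un\to j_*\un\to i_*i^*j_*\un. \]
The first gives $q_*j_!\un=0$, by (Htp). The second then gives $i^*j_*\un\simeq(qj)_*\un$. The section $s=1$ of $qj$ splits $\un_S$ off this object.
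\end{proof}

\subsection{Bootstrapping}

\begin{thm}\label{bootstrap}
Let $\D$ satisfy \textup{(Loc)} and let $X$ be a qcqs algebraic space. Suppose that all elementary covers of affine schemes of finite presentation over $X$ are descendable. Then every finitely presented surjection $f:Y\to X$ is generating. If $\D$ is topological, it suffices to assume this for the \'etale elementary covers.
\end{thm}

\begin{proof}
The last sentence follows from Lemma~\ref{degenerate}. By noetherian approximation \cite[Thm.~D, App.~B]{Ry15}, $f$ is the base change of a surjection $f_0:Y_0\to X_0$ of noetherian algebraic spaces, of finite type, along an affine morphism $X\to X_0$. Call a morphism between noetherian $X_0$-spaces of finite type \emph{good} if its base change to $X$ is generating. Elementary covers are good, and Lemma~\ref{formal}(ii) and (iii) hold for good morphisms.

We show by noetherian induction that the restriction of $f_0$ over each closed subspace $W\subseteq X_0$ is good. The empty case is trivial. If $W$ is not reduced, apply Lemma~\ref{formal}(iii) to $W_{\mathrm{red}}$. Otherwise, by the same lemma, it suffices to find a nonempty open $U\subseteq W$ over which $f_0$ is good.

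As $W$ has a dense open subscheme \cite[Tag~06NH]{St}, we may start with $U$ affine and integral, with function field $K$. The fibre of $f_0$ over $K$ is nonempty and of finite type, so it has a point over a finite extension $L/K$. We obtain $L$ from $K$ by a separable extension followed, in characteristic $p$, by successive adjunctions of $p$th roots. After shrinking $U$, this tower extends to a composite $V\to U$ of elementary covers, and the $L$-point extends to an $X_0$-morphism $V\to Y_0$. Thus $V\to U$ is good and factors through $Y_0\times_{X_0}U$. Conclude by Lemma~\ref{formal}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

Theorem~\ref{bootstrap} and Lemma~\ref{formal}(i) give (i)$\Rightarrow$(iii), and give (ii)$\Rightarrow$(iii) using only (Loc). Clearly (ii)$\Rightarrow$(i).

For (iii)$\Rightarrow$(ii), only a finite radicial surjection $f:Y\to X$ that is not finitely presented needs comment. Write $f_*\mathcal O_Y$ as a filtered colimit of finite, finitely presented algebras $B_\lambda$ with surjective transition maps \cite[Limits of Algebraic Spaces]{St}. On an affine \'etale cover of $X$, being radicial means that $b\otimes1-1\otimes b$ is nilpotent for each of finitely many generators $b$. So $Y'=\Spec(B_\lambda)\to X$ is radicial for large $\lambda$, and the closed immersion $Y\to Y'$ is then surjective. This immersion is generating by Lemma~\ref{formal}(iii), and $Y'\to X$ is generating by assumption and Lemma~\ref{formal}(i). Hence so is $f$. \qed

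\section{Descent}\label{sec:descent}

\subsection{Proper descent}

\begin{prop}\label{proper}
If $f:Y\to X$ is proper and descendable, then $\D^*$ and $\D^!$ satisfy \v{C}ech descent along $f$.
\end{prop}

\begin{proof}
We use the Barr--Beck criterion \cite[Cor.~4.7.5.3]{HA} and its dual. All maps in the \v{C}ech nerve are proper, so (Pr) supplies the Beck--Chevalley conditions (for $\D^!$, pass to right adjoints). It remains to show that $f^*$ and $f^!$ are conservative, that $f^*$ preserves totalizations of $f^*$-split cosimplicial objects, and that $f^!$ preserves realizations of $f^!$-split simplicial objects.

Let $f^*K=0$ and let $K^\bullet$ be $f^*$-split. Consider the objects $F$ such that $F\otimes K=0$ and $f^*$ preserves the totalization of $F\otimes K^\bullet$. They form a thick subcategory. It contains every $f_*G$, because the functor $f_*G\otimes(-)\simeq f_*(G\otimes f^*(-))$ kills $K$ and sends $K^\bullet$ to a split object. By Lemma~\ref{formal}(i) it contains $\un_X$, which proves the claims for $f^*$.

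For $f^!$, replace $F\otimes(-)$ by $\uHom(F,-)$ and use the formula $\uHom(f_*G,-)\simeq f_*\uHom(G,f^!(-))$.
\end{proof}

\subsection{$h$-descent}

An \emph{$h$-cover} is a finitely presented morphism along which every point with values in a valuation ring lifts, after an extension of valuation rings.

\begin{prop}\label{h}
Let $\D$ be a topological weave. Suppose that each algebraic space $X$ has an \'etale cover by affine schemes $S_i$ such that
\begin{enumerate}
\item $\D^*$ satisfies \v{C}ech descent along all base changes of $(S_i\to X)_i$;
\item finitely presented proper surjections onto each $S_i$ are descendable.
\end{enumerate}
Then $\D^*$ and $\D^!$ satisfy $h$-descent.
\end{prop}

\begin{proof}
Fix one of the two presheaves. Call a family a \emph{$\D$-cover} if that presheaf satisfies \v{C}ech descent along all its base changes. Composites of $\D$-covers are $\D$-covers, and so is any family refined by a $\D$-cover \cite[Lem.~3.1.2]{LZ}. Zariski covers and $(S_i\to X)_i$ are $\D$-covers; for $\D^!$ use (Et). The surjections in (ii) are $\D$-covers by Lemma~\ref{formal}(i) and Proposition~\ref{proper}.

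Let $Y\to X$ be an $h$-cover. An affine \'etale cover of $Y\times_XS_i$ is an $h$-cover of $S_i$. By Rydh's theorem \cite[Thm.~3.12]{Ry10}, an $h$-cover of affine schemes is refined by a Zariski cover of the source of a finitely presented proper surjection. So $Y\to X$ is refined by a $\D$-cover.
\end{proof}

\section{Rational motivic sheaves}\label{sec:Q}

\begin{proof}[Proof of Theorem~\ref{A}]
Every algebraic space has a Nisnevich cover by affine schemes \cite[Thm.~1.2]{DH}. By Theorem~\ref{C} and Proposition~\ref{h}, it suffices to show that a finite \'etale surjection $f:T\to S$ of affine schemes is descendable in $\SH_{\Q,+}$.

By Lemma~\ref{formal}(i) we may take $S$ of finite type over $\Z$. By Lemma~\ref{formal}(iii) and noetherian induction we may take it regular and connected. Then $\pi_0\mathrm{End}(\un_S)$ is the weight zero part of $K_0(S)_\Q$, which is $\Q$ \cite[Cor.~14.2.14, Thm.~16.2.13]{CD19}. So the composite of unit and counit
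\[ \un_S\to f_*\un_T\simeq f_!\un_T\to\un_S \]
is a rational number. Pulling back to a geometric point, where $f$ splits, identifies it with $\deg f\neq0$. Thus $\un_S$ is a retract of $f_*\un_T$.
\end{proof}

\section{\'Etale motivic spectra}

Let $\D$ be a topological weave satisfying \'etale hyperdescent.

\subsection{Finite \'etale covers}

\begin{prop}\label{etale}
Let $f:T\to S$ be a finite \'etale surjection of affine schemes. If $S$ has no real point, or if $\D$ is $\Z[1/2]$-linear, then $f$ is descendable.
\end{prop}

Put $\Lambda=\Z$ in the first case and $\Lambda=\Z[1/2]$ in the second. The only input beyond the axioms is the following standard vanishing statement.

\begin{lem}\label{vanish}
Let $S$ be an affine scheme of finite type over $\Z$, of dimension $d$, with no real point if $\Lambda=\Z$. Let $F$ be a hypercomplete sheaf of spectra on $S_\et$ whose homotopy sheaves are $\Lambda$-modules. If $F$ is $(2d+4)$-connective, then $\pi_0\Gamma(S,F)=0$.
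\end{lem}

\begin{proof}
Let $U$ be affine and \'etale over $S$. Its cohomological dimension is at most $2d+1$ for $\ell$-primary torsion sheaves, provided that $\ell$ is odd or $U$ has no real point \cite[Exp.~X, Thm.~6.2]{SGA4}. It is at most $d$ for sheaves of $\Q$-vector spaces \cite[Lem.~1.1.4]{CD16}. For a sheaf $G$ of $\Lambda$-modules, the kernel and cokernel of $G\to G\otimes\Q$ are torsion $\Lambda$-modules. Hence $H^m(U,G)=0$ for $m>2d+2$.

Under such a uniform bound, a hypercomplete sheaf is the limit of its Postnikov tower \cite[Prop.~2.10]{CM}. Each $\Gamma(S,\tau_{\le m}F)$ is $2$-connective by the bound, so their limit is $1$-connective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{etale}]
Write $S=\Spec(A)$. The cover is defined over a finitely generated subring of $A$. If $S$ has no real point, then $-1$ is a sum of squares in $A$ \cite[Thm.~4.3.7]{BCR}, and we enlarge the subring so that the same holds there. By Lemma~\ref{formal}(i), we may therefore assume that $S$ is as in Lemma~\ref{vanish}.

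Let $\mathcal E$ be the $\infty$-category of hypercomplete sheaves of spectra on $S_\et$. There is a colimit-preserving symmetric monoidal functor
\[ \rho:\mathcal E\to\D(S),\qquad \rho(\Sigma^\infty_+U)=u_!\un_U\quad\text{for $u:U\to S$ \'etale}. \]
For $\SH_\et$ it is the tautological functor. In general, (Et) defines it on presheaves, and it factors through $\mathcal E$ because its right adjoint takes values in hypersheaves.

Consider the exact triangle in $\mathcal E$
\[ \Sigma^\infty_+T\to\un\xrightarrow{\ \gamma\ }C. \]
Since $f$ is an \'etale cover, the first map is an epimorphism on $\pi_0$-sheaves. So $C$ is $1$-connective, and $C^{\otimes n}$ is $n$-connective. Take $n=2d+4$. By Lemma~\ref{vanish}, the map $\gamma^{\otimes n}:\un\to C^{\otimes n}$ is null, after inverting $2$ on the target if $\Lambda=\Z[1/2]$. In both cases $\rho(\gamma)^{\otimes n}$ is null, so $\un_S$ is a retract of its fibre.

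On the other hand, $\rho(\gamma)^{\otimes n}$ is a composite of $n$ maps with fibres $f_*\un_T\otimes\rho(C)^{\otimes k}$, for $0\le k<n$. These lie in the ideal $\gen f$. Hence so do the fibre of the composite and its retract $\un_S$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

If $X$ has no real point, neither does any scheme over $X$. So (i) follows from Proposition~\ref{etale} and Theorem~\ref{bootstrap}.

For (ii), note that $x^2+1$ is separable over $\Z[1/2]$ and $x^2+x+1$ is separable over $\Z[1/3]$. Every algebraic space therefore has an \'etale cover by affine schemes on each of which one of these polynomials has a root. Such schemes have no real point. By (i) and \'etale descent, Proposition~\ref{h} applies. \qed

\end{document}
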